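\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
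\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Landau damping in the thermodynamic limit:\\ the logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Vlasov equation with a screened or contact interaction, in any dimension, near a linearly stable homogeneous equilibrium. The perturbations are analytic and of small amplitude, but need not decay in space. We prove that, on a torus of size $L$, nonlinear Landau damping holds for all perturbations of amplitude $\e\le c/\log L$. In the whole space the field decays like $\e/t$ up to times $e^{c/\e}$. Both scales are optimal for the stability of the distribution function in the sup norm, whenever the potential has non-zero integral. The proof consists in showing that the power series in the amplitude converges. Its main tool is an expansion in velocity derivatives, which commute with the force and do not contribute to the density.
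\end{abstract}

\tableofcontents

\section{Introduction}

The theorem of Mouhot and Villani \cite{MV} on nonlinear Landau damping is a cornerstone of the mathematical theory of plasmas. It states that, on a torus, the electric field generated by a small analytic perturbation of a linearly stable homogeneous equilibrium decays exponentially. The proof has since been simplified and extended down to the Gevrey class of order 3 \cite{BMM1,GNR,IPWW}. In all these results the torus is fixed. A real plasma, however, is enormously larger than its Debye length, and its fluctuations fill it completely. One would then like to know how the admissible \emph{amplitude} of the perturbation depends on the size $L$ of the system, and what remains of the theorem when $L=\infty$.

The existing whole-space theory does not answer this question, since it deals with localized perturbations and relies on their dispersion. See refs.~\cite{BMM2,HNR,HNX} for screened interactions, and refs.~\cite{IN,Max} for recent progress on the Coulomb case. The closest result is due to He and Luo \cite{HL}. For the Yukawa interaction in dimension $d\ge3$, they prove Landau damping for Gevrey data on a torus of size $L$, with constants independent of $L$. Their smallness condition involves the non-normalized norm of $L^1_xL^2_v$. For a perturbation of amplitude $\e$ which fills the box, it amounts to $\e\lesssim L^{-d}$.

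To see what can be expected, consider the free evolution of a datum $\e h(x,v)$ which is analytic in $v$ and bounded in $x$. The density
\[
\e\int h(x-tv,v)\,dv=\frac{\e}{t^d}\int h\Big(y,\frac{x-y}{t}\Big)dy
\]
need not decay, but it varies only on the length scale $t$. Hence a screened interaction produces a field of order $\e/t$, in every dimension, until the time $t\sim L$. Such a field barely fails to be integrable, and may change the velocities by $\e\log L$. This suggests the threshold $1/\log L$. The difficulty is that, at such amplitudes, the positions of the particles deviate from the free ones by distances comparable with $L$, while the datum may oscillate on the unit scale. So the distribution function is not close to the free one in any norm involving derivatives. Moreover, long waves experience the interaction as a contact one, so that the potential provides no smoothing against plasma echoes.

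In this paper we show that the heuristic threshold is the true one. More precisely,
\begin{enumerate}
\item on a torus of size $L$, Landau damping holds for all amplitudes $\e\le c/\log L$;
\item in $\R^d$, the field of any bounded analytic perturbation decays like $\e/t$ for $t\le e^{c/\e}$;
\item there are perturbations which are amplified by a factor of order $\log L$.
\end{enumerate}
To our knowledge, no previous result allows perturbations which fill the box to be larger than an inverse power of $L$.

We expand the solution in powers of $\e$ and bound the coefficients directly, as one does with the Lindstedt series in small divisor problems. Several ingredients are classical. The norms are of the type introduced by Nagumo \cite{Na}. The bookkeeping goes back to Siegel \cite{Si}: in a recursion one may lose a power of the order in every factor except the one of highest order. That factor is estimated in $L^2$ by the velocity averaging lemma \cite{GLPS} and its dual. A related gain of one derivative was exploited by Han-Kwan and Rousset \cite{HR} for singular Vlasov equations on short time intervals.

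The new point is a calculus of finite expansions in velocity derivatives, which is compatible with sup norms in space and loses exactly one logarithm per interaction. It amounts to looking at the distribution function with a finite resolution in velocity, and in this respect it is reminiscent of the numerical filtering method of Klimas \cite{Kl}.

\section{Setting and main results}\label{main}

We take $t=1$ as initial time and study, for $x,v\in\R^d$ and $d\ge1$, the problem
\begin{equation}\label{vlasov}
\del_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\quad E=-\nabla_xW*\rho,\quad \rho=\int f\,dv-1,\quad f|_{t=1}=\mu(v)+\e h(x,v).
\end{equation}
We write $\hat\mu(\xi)=\int e^{-i\xi\cdot v}\mu(v)\,dv$, and similarly for $W$, and we set $\jap z=(1+|z|^2)^{1/2}$.

\begin{defi}
Fix $\la_0>0$. If $h$ is real for real arguments and holomorphic for $|\Im x|,|\Im v|<\la_0$, we denote by $\|h\|_{\rm an}$ the supremum of $e^{\la_0|\Re v|}|h(x,v)|$ on this domain.
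\end{defi}

Throughout the paper we make the following assumptions.
\begin{itemize}
\item[(H1)] $\|\mu\|_{\rm an}<\infty$ and $\int\mu\,dv=1$.
\item[(H2)] $W$ is a finite real measure, and $|\del^\beta\hat W(k)|\le C_\beta|k|^{-|\beta|}$ for all $\beta$ and all $k\ne0$.
\item[(H3)] The Penrose condition holds:
\[
\inf_{k\ne0,\ \Re z\ge0}|1+\hat W(k)\cL(z,k)|>0,\qquad \cL(z,k):=\int_0^\infty e^{-zt}|k|^2t\,\hat\mu(kt)\,dt .
\]
\end{itemize}
The letters $c,C$ denote positive constants depending only on $d$, $\la_0$ and the bounds in (H1)--(H3).

\begin{rmk}
The main example is the screened Coulomb interaction $\hat W(k)=(1+\ell_D^2|k|^2)^{-1}$ with a Maxwellian $\mu$. In this case $\cL$ depends only on $z/|k|$, vanishes at infinity and takes no negative values \cite{Pe}. Hence the assumptions hold uniformly in the screening length $\ell_D\ge0$. The value $\ell_D=0$ gives the Vlasov--Benney equation.
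\end{rmk}

Our results are the following three theorems.

\begin{theo}\label{T1}
Let $\|h\|_{\rm an}\le1$, $T\ge3$ and $|\e|\log T\le c$. Then \eqref{vlasov} has a classical solution for $1\le t\le T$, and for all multi-indices $\beta$ one has
\[
\sup_x|\del_x^\beta E(t,x)|\le|\e|\,\beta!\,(C/t)^{|\beta|+1},\qquad \sup_{x,v}|f(t,x,v)-\mu(v)|\le C|\e|(1+\log t).
\]
\end{theo}

\begin{theo}\label{T2}
Let $\|h\|_{\rm an}\le1$, with $h$ of period $2\pi L$ in each $x_i$, where $L\ge3$. If $|\e|\log L\le c$, the solution is global, and for all $t\ge1$ one has
\[
\sup_x|E(t,x)|\le\frac{C|\e|}{t}\,e^{-ct/L},\qquad \sup_{x,v}|f(t,x,v)-\mu(v)|\le C|\e|\log L .
\]
Moreover $f(t,x+tv,v)$ converges uniformly as $t\to\infty$.
\end{theo}

\begin{theo}\label{T3}
Assume $\hat W(0)\ne0$. There are $c_1,c_2,L_0>0$, depending on $\mu$ and $W$, with the following property. For every $L\ge L_0$ there is a datum $h=h_L$ as in Theorem \ref{T2} such that, for $0<\e\le c_1/\log L$,
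\[
\sup_{x,v}|f(t,x,v)-\mu(v)|\ge c_2\,\e\log L\qquad\text{for all }t\ge L .
\]
\end{theo}

In Section \ref{recursion} we construct a formal solution $f=\mu+\sum_{N\ge1}\e^Nf^{(N)}$, with density $\sum\e^N\rho^{(N)}$ and field $\sum\e^NE^{(N)}$. Its coefficients are real, are defined for all $t\ge1$, and are periodic if $h$ is. The core of the paper is the next estimate, proved in Sections \ref{norms} to \ref{convergence}. Here $\g>0$ is a constant fixed in Section \ref{norms}.

\begin{prop}\label{P1}
Let $\|h\|_{\rm an}\le1$ and $T\ge3$. For $1\le t\le T$ and $|\Im x|\le\g t$, the function $\rho^{(N)}$ is holomorphic in $x$ and satisfies $|\rho^{(N)}(t,x)|\le C^N(\log T)^{N-1}$.
\end{prop}

In the periodic case we use this with $T=L$. Later times are covered by the following result, proved in Section \ref{late}.

\begin{prop}\label{P2}
Let $h$ be as in Theorem \ref{T2}. For $t\ge L$ and $k\in\Z^d$, the coefficient of $e^{ik\cdot x/L}$ in $\rho^{(N)}(t,\cdot)$ is bounded by $C^N(\log L)^{N-1}e^{-\g|k|t/L}$.
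\end{prop}

The lower bound rests on a first order computation, carried out in Section \ref{growth}.

\begin{prop}\label{P3}
Assume $\hat W(0)\ne0$. There are data $h_L$ as in Theorem \ref{T2}, a velocity $v^*$ with $\del_1\mu(v^*)\ne0$ and a number $b_*\ne0$ such that, as $L\to\infty$,
\[
\int_1^LE^{(1)}(t,(t-1)v^*)\,dt=(b_*+o(1))\,(\log L)\,e_1 .
\]
\end{prop}

We now deduce the theorems from the propositions.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Set $J=\log T$ in the first case and $J=\log L$ in the second. If $c$ is small, the series $\rho_\e=\sum\e^N\rho^{(N)}$ converges for complex $|\e|<2c/J$. By the Cauchy estimates, for $|\Im x|\le\g t/2$ its field satisfies
\begin{equation}\label{Ebound}
|E_\e|\le C|\e|/t,\qquad |E_\e-\e E^{(1)}|\le C|\e|^2J/t ,
\end{equation}
with an extra factor $e^{-\g t/4L}$ in the periodic case. Let $(X_\e,V_\e)(t)$ be the characteristic of $E_\e$ issuing from a real point $(x,v)$. Then
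\begin{equation}\label{Vbound}
|V_\e(t)-v|\le C|\e|\min\{\log t,J\}\le\g/4 .
\end{equation}
Thus $|\Im X_\e(t)|\le\g t/4$, so the characteristic exists on the whole time interval and is holomorphic in $\e$.

For real $\e$, let $f_\e$ be obtained by transporting $\mu+\e h$ along the characteristics. We have to show that its density is $1+\rho_\e$. The function $f_\e$ is smooth in $(\e,x,v)$, with derivatives decaying exponentially in $v$. Its Taylor coefficients at $\e=0$ solve the same triangular system of transport equations as the $f^{(N)}$, so they coincide with them. If $\psi$ is any Gaussian, the conservation of volume gives
\[
\iint f_\e(t,x,v)\psi(x)\,dx\,dv=\iint(\mu+\e h)\,\psi(X_\e(t))\,dx\,dv .
\]
The right-hand side is holomorphic for $|\e|<2c/J$, and has the same Taylor series as $\int(1+\rho_\e)\psi\,dx$. Hence the two are equal, and $f_\e$ solves \eqref{vlasov}.

The bounds in the statements follow from \eqref{Ebound}, \eqref{Vbound} and the Cauchy estimates. In the periodic case, $(X-tV,V)$ evolves under the vector field $(-tE,E)(t,y+tw)$, whose $C^1$ norm is integrable in time. So the inverse flow converges uniformly, and therefore so does $f(t,x+tv,v)$.
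\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $J=\log L$, and follow the characteristic issuing from $(0,v^*)$. We have $|X(t)-(t-1)v^*|\le C\e Jt$ and $|\nabla E^{(1)}|\le C/t^2$. By \eqref{Ebound} and Proposition \ref{P3}, for $t\ge L$,
\[
V(t)-v^*=\e J(b_*+o(1))e_1+O(\e^2J^2+\e).
\]
Since $f(t,X,V)-\mu(V)=\mu(v^*)-\mu(V)+O(\e)$ and $\del_1\mu(v^*)\neq0$, the claim follows for $c_1$ small and $L_0$ large.
\end{proof}

\section{Comments and open problems}

Theorems \ref{T2} and \ref{T3} identify the stability threshold when $\hat W(0)\ne0$. As $L\to\infty$, all perturbations of amplitude at most $\e(L)$ remain $o(1)$ in the sup norm, uniformly in time, if and only if $\e(L)\log L\to0$. Taking $L=e^{c_1/\e}$, we also see that in $\R^d$ every equilibrium satisfying (H1)--(H3) is unstable under bounded analytic perturbations. The instability time lies between $e^{c/\e}$ and $e^{C/\e}$, so Theorem \ref{T1} is an optimal estimate of Nekhoroshev type.

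This optimality concerns the distribution function. We do not know whether the field can fail to decay when $\e\log L$ is large. In that regime particles may become trapped, and a perturbative approach does not seem appropriate.

Screening is essential for our results. For the Coulomb interaction, long waves near a Maxwellian are extremely weakly damped already at the linear level \cite{GS}. It would be interesting to find the Coulomb threshold for equilibria with heavy tails.

We work with analytic data, whereas ref.~\cite{HL} allows Gevrey regularity. We have not investigated how the threshold depends on the Gevrey index.

Finally, by ``the solution'' we always mean the one constructed above from the series. We do not discuss uniqueness, which for $\ell_D=0$ is a delicate matter outside the analytic class.

\section{On the analytic norms}\label{norms}

Let $\cL_a$ be defined as $\cL$, with $\mu(v)$ replaced by $\mu(v+ia)$. As $a\to0$ one has $\cL_a\to\cL$ uniformly. We fix $0<\la\le\min\{1,\la_0/4\}$ such that (H3) holds for $\cL_a$, uniformly in $|a|\le\la$. Given $T\ge3$, we set
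\[
\g:=\frac\la{24},\qquad \ka:=\frac{\la}{2\log T},\qquad \de(t,a):=\la-\ka\log t-|a| .
\]
A pair $(t,a)\in[1,T]\times\R^d$ is \emph{admissible} if $\de(t,a)>0$. Since $\de\le1$, for such pairs
\begin{equation}\label{delta}
\de(s,a)^{-n}\le(s/t)^{\ka n}\,\de(t,a)^{-n},\qquad 1\le s\le t .
\end{equation}
Indices such as $n,n'$ are positive integers. Inside an index, $O(1)$ stands for a non-negative integer depending only on $d$. We put $m:=d+2$.

\begin{defi}
A \emph{density} is a continuous function $\rho(t,x)$, holomorphic for $|\Im x|<\la t$, such that $\rho_a(t,x):=\rho(t,x+ita)$ is bounded in $x\in\R^d$, locally uniformly in $(t,a)$. A \emph{profile} is a function $F(t,y,w)$, continuous in $t$, smooth in $y\in\R^d$ and holomorphic for $|\Im w|<\la$, whose $(y,w)$-derivatives of any order are $O(e^{-2\la|w|})$, locally uniformly in $(t,\Im w)$. Both are defined for $t\ge1$ and are extended by zero to $t<1$.
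\end{defi}

On functions of $(t,y,w)$, the symbols $\nabla$ and $\del_i$ always refer to $w$. With a density $\rho$ we associate
\[
\Phi(t,y,w):=(W*\rho)(t,y+tw),
\]
and for a profile $F$ we set
\[
D=D_t:=\nabla-t\nabla_y,\qquad \cI_jF(t):=\int_1^t\Big(\frac st\Big)^jF(s)\frac{ds}s,\qquad \cA F(t,x):=\frac1{t^d}\int F\Big(t,y,\frac{x-y}t\Big)dy .
\]
In the coordinates $(x,v)=(y+tw,w)$, the operator $D$ is the velocity gradient and $\cA$ is the integral over the velocities. Thus $\cA F$ is a density, and
\begin{equation}\label{ward}
D\Phi=0,\qquad \cA\,DF=0 .
\end{equation}

\begin{defi}
Fix $\chi\in C_c^\infty(\R^d)$ whose integer translates add up to $1$. Let $X_0=H^{-1/2}(\R^d)$, and let $X_1$ be the $L^2$-Sobolev space with Fourier weight $\jap\eta^{-1/2}\min\{1,\ka\jap\eta\}$. For a function $F(y,w)$ and $\iota=0,1$, we set
\begin{align*}
|F|^{t,a}&:=\sup_{y,w\in\R^d}e^{2\la|w|}|F(y,w+ia)|,\\
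\|F\|_\iota^{t,a}&:=\sup_{w_0\in\R^d,\;Q}e^{\la|w_0|}\Big(\frac1{|Q|}\int_Q\|\chi(\cdot-w_0)F(y,\cdot+ia)\|_{X_\iota}^2\,dy\Big)^{1/2},
\end{align*}
where $Q$ runs over the cubes of side at least $t$. For a density we set
\[
|\rho|^{t,a}:=\sup_x|\rho_a(t,x)|,\qquad \|\rho\|^{t,a}:=\sup_{x_0}\Big(\frac1{t^{d+1}}\int_{t/e}^t\int_{|x-x_0|\le t}|\rho_a(s,x)|^2dx\,ds\Big)^{1/2}.
\]
Multiplying these quantities by $\de(t,a)^n$, with $F=F(t)$, and taking the supremum over the admissible pairs, we obtain the norms $|F|_n$, $\|F\|_{\iota,n}$, $|\rho|_n$ and $\|\rho\|_n$. If $F$ is Lipschitz in $t$, we also set $|F|_n^*:=|F|_n+|t\del_tF|_n$.
\end{defi}

All these norms decrease with $n$, and $\|F\|^{t,a}_\iota$ decreases with $t$ for a fixed function $F$. Convolution with $W$ is bounded for both norms on densities.

\begin{lemma}\label{elem}
Let $\|\cdot\|_{\bullet,n}$ be any of $|\cdot|_n$, $\|\cdot\|_{0,n}$ and $\|\cdot\|_{1,n}$. Then
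\begin{gather}
\|\nabla F\|_{\bullet,n+1}\le Cn\|F\|_{\bullet,n},\qquad \|\cI_jF\|_{\bullet,n}\le\frac{\|F\|_{\bullet,n}}{j+\ka n},\label{cauchy}\\
\|F\,\nabla\Phi\|_{\bullet,n+n'+m}\le C(n')^m|\rho|_{n'}\|F\|_{\bullet,n}.\label{product}
\end{gather}
Moreover
\begin{gather}
\|F\|_{1,n}\le\|F\|_{0,n},\qquad \|F\|_{1,n}\le C\ka\big(\|F\|_{0,n}+\|\nabla F\|_{0,n}\big),\label{X1}\\
\ka\|\nabla F\|_{0,n+1}\le C(1+\ka n)\|F\|_{1,n}.\label{X0}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is Cauchy's formula on a circle of radius $\de/(n+1)$. The second follows from \eqref{delta}.

Both Fourier weights change at most by a factor $C\jap{\eta-\eta'}^{1/2}$ between $\eta$ and $\eta'$. Hence multiplication by a function supported in a ball of fixed radius is bounded on $X_\iota$ by its $C^{d+1}$ norm. Together with Cauchy's formula for $\Phi$, this gives \eqref{product}. It also shows that the terms in which a derivative falls on $\chi$ are controlled by the norms of $F$.

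The remaining bounds follow by comparing the weights. For \eqref{X0} one uses $\ka\jap\eta\le(1+\ka\jap\eta)\min\{1,\ka\jap\eta\}$ and \eqref{cauchy}.
\end{proof}

The next two lemmas are local versions of the classical averaging inequality. If $\psi\in L^2([0,1]\times\R^d)$ and $\tilde\chi\in C_c^\infty(\R^d)$, then, uniformly in $w_0$,
\begin{equation}\label{xray}
\Big\|\tilde\chi(w-w_0)\int_0^1\psi(s,y+sw)\,ds\Big\|_{L^2_yH^{1/2}_w}\le C\|\psi\|_{L^2}.
\end{equation}
Indeed, the Fourier transform in $y$ of the function on the left is $\tilde\chi(w-w_0)\int_0^1e^{isk\cdot w}\hat\psi(s,k)\,ds$. By Plancherel's theorem in the direction of $k$ (or by Cauchy--Schwarz, if $|k|\le1$), its $L^2_w$ norm is at most $C\jap k^{-1/2}\|\hat\psi(\cdot,k)\|_{L^2}$. Likewise its $H^1_w$ norm is at most $C\jap k^{1/2}\|\hat\psi(\cdot,k)\|_{L^2}$. Interpolation gives \eqref{xray}.

\begin{lemma}\label{in}
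Let $\Psi$ be either $\Phi$ or $\del_i\Phi$, let $H$ be a profile, and set $n''=n+n'+m$ and $B=(n')^m\|\rho\|_n|H|^*_{n'}$. For every admissible $(t,a)$, every interval $I\subset[t/e,t]$ and every scalar function $b\in C^1(I)$, one has
\begin{equation}\label{inloc}
\Big\|\int_Ib(s)\Psi(s)H(s)\frac{ds}s\Big\|_0^{t,a}\le CB\,\de(t,a)^{-n''}\Big(\sup_I|b|+\int_I|b'|\,ds\Big).
\end{equation}
Consequently
\begin{equation}\label{inglob}
\|\cI_j(\Psi H)\|_{0,n''}\le CB\Big(1+\frac1{j+\ka n}\Big),\qquad j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to consider cubes $Q$ of side $t$. For $y\in Q$, $s\le t$ and $w$ within a fixed distance from $w_0$, the point $y+sw$ lies in a ball of radius $Ct\jap{w_0}$. Rescale $s$ and $y$ by $t$, and apply \eqref{xray} to $s^{-1}W*\rho_a$, restricted to this ball and to an interval $I'\subset I$. We find
\[
\Big(\frac1{|Q|}\int_Q\Big\|\chi(\cdot-w_0)\int_{I'}\Psi(s,y,\cdot+ia)\frac{ds}s\Big\|_{X_0}^2dy\Big)^{1/2}\le C\jap{w_0}^{d/2}\|\rho\|^{t,a}.
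\]
Now integrate by parts in $s$, so that $\Psi$ appears only through such integrals. They are multiplied by $bH$ or by $\del_s(bH)$. Near $w_0$, the $C^{d+1}$ norms of $H$ and $s\del_sH$ are at most $C(n')^m\de^{-n'-m}e^{-2\la|w_0|}|H|^*_{n'}$. This proves \eqref{inloc}.

For \eqref{inglob}, apply \eqref{inloc} with $b=(s/t)^j$ on the intervals $[e^{-l-1}t,e^{-l}t]$, $l\ge0$. By \eqref{delta}, the $l$-th term gains the factor $e^{-(j+\ka n)l}$.
\end{proof}

\begin{lemma}\label{out}
If the profile $F$ does not depend on time, then $\|\cA F\|^{t,a}\le C\|F\|_0^{t,a}$. For every profile, $|\cA F|_{n+m}\le Cn^m\|F\|_{0,n}$.
\end{lemma}

\begin{proof}
If $\psi$ is supported in $\{\max\{1,t/e\}\le s\le t,\ |x-x_0|\le t\}$, then
\[
\iint\psi\,(\cA F)_a\,dx\,ds=\sum_{w_0\in\Z^d}\iint\chi(w-w_0)F(y,w+ia)\Big(\int\psi(s,y+sw)\,ds\Big)dy\,dw .
\]
In each term $y$ ranges over a cube of side $Ct\jap{w_0}$. By \eqref{xray} and the duality between $H^{-1/2}$ and $H^{1/2}$, the term is at most $Ct^{(d+1)/2}\jap{w_0}^{d/2}e^{-\la|w_0|}\|F\|_0^{t,a}\|\psi\|_{L^2}$. This gives the first claim.

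For the second, split the integral defining $\cA F$ into cubes of side $t$. On each of them $w$ ranges over a unit cube. Bound $F$ by its supremum over such $w$, and then use the embedding $H^{d+1/2}\subset L^\infty$ and \eqref{cauchy}.
\end{proof}

\section{The recursion for the density}\label{recursion}

Set $g(t,y,w)=f(t,y+tw,w)$ and $h_0(y,w)=h(y+w,w)$. Then \eqref{vlasov} reads
\begin{equation}\label{glide}
g=\mu+\e h_0+\cV[\rho]g,\qquad \rho=\cA(g-\mu),\qquad \cV[\rho]F:=\cI_0(\nabla\Phi\cdot DF).
\end{equation}
We refer to each factor $\cV[\rho]$ as an \emph{interaction}. The linear part $\cK\rho:=\cA\cV[\rho]\mu$ is the convolution in space and time with the kernel whose Fourier transform is $-\hat W(k)|k|^2t\hat\mu(kt)$, $t\ge0$. The resolvent is treated along the lines of ref.~\cite{HNR}.

\begin{lemma}\label{resolvent}
The operator $1-\cK$ is invertible on densities, and $\|(1-\cK)^{-1}S\|_n\le C\|S\|_n$.
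\end{lemma}

\begin{proof}
Homogeneity and two integrations by parts give, for $|a|\le\la$ and $\Re z\ge0$,
\[
|\del_z^j\del_k^\beta\cL_a(z,k)|\le C_{j\beta}|k|^{-j-|\beta|}\jap{z/|k|}^{-2}.
\]
By (H2) and (H3), the function $-\hat W\cL_a/(1+\hat W\cL_a)$ satisfies the same bounds. It is therefore the Fourier--Laplace transform of a kernel $R_a$, supported in $t\ge0$, with $|\del_k^\beta\hat R_a(t,k)|\le C_{j\beta}|k|^{1-|\beta|}\jap{kt}^{-j}$ for all $j$ and $\beta$. The dyadic piece of $R_a$ with $|k|\sim\nu$ is bounded by $C_j\nu^{d+1}\jap{\nu t}^{-j}\jap{\nu x}^{-j}$. Thus convolution with $R_a(t)$ is defined on functions which are bounded with all their derivatives, and
\begin{equation}\label{kernel}
|R_a(t,x)|\le C(t+|x|)^{-d-1}.
\end{equation}
By construction, $(1-\cK)^{-1}S=S+R_0*S$.

Shifting $\mu$ multiplies $\hat\mu(kt)$ by $e^{-tk\cdot a}$. By uniqueness for Volterra equations, $\hat R_a=e^{-tk\cdot a}\hat R_0$. In particular
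\begin{equation}\label{Rexp}
|\hat R_0(t,k)|\le C|k|e^{-\la|k|t}.
\end{equation}
Shifting the contour in each dyadic piece shows that $R_0*S$ is a density, with $(R_0*S)_a=R_a*S_a$.

Fix $(t,a)$ and $x_0$; only times $s\le t$ matter. Write $S_a=S'+S''$, where $S'$ is $S_a$ times a cutoff which equals $1$ for $s\ge t/e^2$, $|x-x_0|\le2t$, and vanishes for $s<t/e^2$ or $|x-x_0|>3t$. The contribution of $S'$ is bounded by Plancherel's theorem in space and time, since the symbol of $R_a$ is bounded. By \eqref{kernel}, that of $S''$ is bounded pointwise by
\[
C\int_1^t\!\int\frac{|S_a(s,x)|\,dx\,ds}{(t+|x-x_0|)^{d+1}}\le C\sum_{l\ge0}e^{-l}\|S\|^{e^{-l}t,a}\le C\de(t,a)^{-n}\|S\|_n .\qedhere
\]
\end{proof}

Iterating \eqref{glide} and writing $\cV^{(N)}=\cV[\rho^{(N)}]$, we obtain, for $N\ge1$,
\begin{equation}\label{gN}
g^{(N)}=\sum_{p\ge1}\sum_{N_1+\dots+N_p=N}\cV^{(N_p)}\cdots\cV^{(N_1)}\mu+\sum_{p\ge0}\sum_{N_1+\dots+N_p=N-1}\cV^{(N_p)}\cdots\cV^{(N_1)}h_0 ,
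\end{equation}
where all $N_i\ge1$. The only term involving $\rho^{(N)}$ is $\cV^{(N)}\mu$. So the formal solution is defined recursively by
\begin{equation}\label{rhoN}
\rho^{(N)}=(1-\cK)^{-1}\cA\big(g^{(N)}-\cV^{(N)}\mu\big).
\end{equation}

\begin{rmk}
In each term of \eqref{gN} we call \emph{heavy} one interaction of maximal order, and \emph{light} all the others. The light ones will be estimated in the sup norm, losing a power of their order. The heavy one has to be estimated with no such loss.
\end{rmk}

\section{Expansions in velocity derivatives}\label{expansions}

Each interaction contains the operator $D$, whose action on $h_0$ is of size $t$. Therefore we never let $D$ act. By \eqref{ward}, it can be pulled out of the interaction, and it disappears when the density is computed.

\begin{defi}
An \emph{expansion} of a profile $F$ is an identity $F=\sum_{|\al|<n}D^\al F_\al$, where the $F_\al$ are profiles. Set $\om_j:=j!\,(A/\ka)^j$, with the constant $A\ge1$ fixed in the proof of Lemma \ref{cascade}. We define
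\[
\sL_n(F):=\inf\sum_\al\om_{|\al|}|F_\al|_{n-|\al|},\qquad \sH_n(F):=\inf\Big(\|F_0\|_{0,n}+\sum_{\al\ne0}\om_{|\al|}\|F_\al\|_{1,n-|\al|}\Big),
\]
the infima being taken over all expansions. We define $\sL_n^*$ as $\sL_n$, with $|\cdot|^*$ in place of $|\cdot|$. Finally,
\[
\sL_n^+(F):=\sL_n(F)+n^{-1}\sL_n^*(F),\qquad \sH_n^+(F):=\sH_n(F)+\|\cA F\|_n .
\]
\end{defi}

The quantities $\sL$ are used before the heavy interaction, and the quantities $\sH$ after it. Since $D$ depends on time, an expansion has to be rearranged after each time integration.

\begin{lemma}\label{cascade}
Let $P=\sum_{0<|\al|<n}D^\al P_\al$, and set
\begin{align*}
Y&:=\sum_{|\al|=1}\|\cI_1P_\al\|_{0,n-1}+\sum_{|\al|\ge2}|\al|\,\om_{|\al|-1}\|\cI_{|\al|}P_\al\|_{1,n-|\al|},\\
Y'&:=\sum_\al\om_{|\al|-1}|P_\al|_{n-|\al|}.
\end{align*}
Then $\sH_n^+(\cI_0P)\le CY/\ka$ and $\sL_n^+(\cI_0P)\le CY'/\ka$.
\end{lemma}

\begin{proof}
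Since $t\del_tD=D-\nabla$, we have $\cI_0P=\sum_{|\al|<n}D^\al G_\al$, where the $G_\al$ solve the triangular system
\begin{equation}\label{hier}
(t\del_t+|\al|)G_\al=P_\al+\sum_{i=1}^d(\al_i+1)\del_iG_{\al+e_i},\qquad G_\al(1)=0 ,
\end{equation}
with $P_0=0$. Let $x_j=\sum_{|\al|=j}\|G_\al\|_{\iota,n-j}$, where $\iota=0$ for $j\le1$ and $\iota=1$ for $j\ge2$. Let $y_j$ be the same sum for the functions $\cI_jP_\al$. We claim that
\begin{equation}\label{down}
x_j\le y_j+C_1(j+1)\,x_{j+1}/\ka ,
\end{equation}
with $C_1\ge1$ independent of $A$. Indeed, by \eqref{cauchy} the time integral contributes a factor $(j+\ka(n-j))^{-1}$. The derivative contributes $C(n-j)$ if $j\ne1$. If $j=1$ it contributes $C(1+\ka(n-2))/\ka$, by \eqref{X0}.

Choose $A=2C_1$. Multiply \eqref{down} by $j\om_{j-1}=\ka\om_j/A$ and sum over $j\ge1$. For $\Sigma:=\sum_{j\ge1}j\om_{j-1}x_j$ this gives $\Sigma\le Y+\Sigma/2$. Since $x_0\le C_1x_1/\ka$, and using \eqref{X1} for $j=1$, we obtain $\sH_n(\cI_0P)\le CY/\ka$.

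By \eqref{ward}, $\cA\cI_0P=\cA G_0$, and $G_0=\cI_0\sum_i\del_iG_{e_i}$. Apply Lemma \ref{out} to each of the time-independent profiles $\del_iG_{e_i}(s)$. Minkowski's inequality, \eqref{delta} and \eqref{cauchy} give
\[
\|\cA G_0\|^{t,a}\le C\sum_i\int_1^t\|\del_iG_{e_i}(s)\|_0^{s,a}\frac{ds}s\le\frac{Cn\,x_1}{\ka n}\,\de(t,a)^{-n}.
\]
This proves the first bound.

The same argument in the sup norm, where $y_j\le j^{-1}\sum_{|\al|=j}|P_\al|_{n-j}$, gives $\sum_j\om_jx_j\le CY'/\ka$. The time derivatives are then read off from \eqref{hier}:
\[
\sum_\al\om_{|\al|}|t\del_tG_\al|_{n-|\al|}\le\sum_j\om_j\big(jx_j+Cn(j+1)x_{j+1}\big)+\frac{An}\ka Y'\le\frac{Cn}\ka Y' .\qedhere
\]
\end{proof}

Thus each interaction costs one factor $1/\ka$.

\begin{coro}\label{vertex}
Let $\cV=\cV[\rho]$ and $n''=n+n'+m+1$. Then
\begin{align}
\sL^+_{n''}(\cV F)&\le C\ka^{-1}(n')^m\,|\rho|_{n'}\,\sL_n(F),\label{LL}\\
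\sH^+_{n''}(\cV F)&\le C\ka^{-1}(n')^m\,|\rho|_{n'}\,\sH_n(F),\label{HH}\\
\sH^+_{n''}(\cV F)&\le C\ka^{-1}(n')^{m+2}\,\|\rho\|_n\,\sL^+_{n'}(F).\label{LH}
\end{align}
\end{coro}

\begin{proof}
By \eqref{ward}, an expansion of $F$ gives
\[
\nabla\Phi\cdot DF=\sum_{\al,i}D^{\al+e_i}(F_\al\,\del_i\Phi),
\]
to which we apply Lemma \ref{cascade}. For \eqref{LL} and \eqref{HH} we use \eqref{product}. In the case of \eqref{HH}, the factor $|\al|+1$ appearing in $Y$ is cancelled by the bound \eqref{cauchy} for $\cI_{|\al|+1}$. For \eqref{LH} we use \eqref{inglob} with $H=F_\al$, together with \eqref{X1} and $|\al|+1\le n'$.
\end{proof}

\section{Cancellations in the first two interactions}\label{first}

The terms of \eqref{gN} which start from $\mu$ carry one power of $\e$ less than those which start from $h_0$. For this reason Corollary \ref{vertex} alone would lead to the threshold $(\log T)^{-2}$. We have to save one factor $1/\ka$, and we do so by using that $\mu$ does not depend on $y$. Since $\nabla\Phi(s)=s\nabla_y\Phi(s)$, one has
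\begin{equation}\label{div}
\cV[\rho]\mu=t\nabla_y\cdot U=(\nabla-D)\cdot U,\qquad U:=\cI_1(\Phi\nabla\mu).
\end{equation}
There are three cases, according to whether the heavy interaction is the first one, the second one, or a later one. We begin with the first and the last.

\begin{lemma}\label{firstheavy}
One has $\sH_{n+O(1)}(\cV[\rho]\mu)\le C\|\rho\|_n$.
\end{lemma}

\begin{proof}
By \eqref{inglob}, both $\|U\|_{0,n+O(1)}$ and $\|\nabla U\|_{0,n+O(1)}$ are at most $C\|\rho\|_n$. By \eqref{X1}, so is $\om_1\|U\|_{1,n+O(1)}$. Now use \eqref{div}.
\end{proof}

\begin{lemma}\label{bothlight}
One has $\sL^+_{n_1+n_2+O(1)}(\cV[\rho_2]\cV[\rho_1]\mu)\le C\ka^{-1}(n_1n_2)^C|\rho_1|_{n_1}|\rho_2|_{n_2}$.
\end{lemma}

\begin{proof}
In this proof $\lesssim$ denotes a bound in the norm $|\cdot|^{t,a}$, up to the factor
\[
C(n_1n_2)^C|\rho_1|_{n_1}|\rho_2|_{n_2}\,\de(t,a)^{-n_1-n_2-O(1)}.
\]
The profile to be estimated is the integral over $1\le s'\le s\le t$, with respect to $ds\,ds'/(ss')$, of
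\[
P(s,s')=\nabla\Phi_2(s)\cdot D_s\big(\nabla\Phi_1(s')\cdot\nabla\mu\big).
\]
On functions of $y+s'w$ one has $D_s=(1-s/s')\nabla$, so $P\lesssim s/s'$. On the other hand,
\[
P=\frac{s'}s\sum_{i,j}(\del_i-s\del_{y_i})\Big[s\del_{y_j}\big(\del_i\Phi_2\,\Phi_1\,\del_j\mu\big)-\del_i\del_j\Phi_2\,\Phi_1\,\del_j\mu\Big]=\frac{s'}s\sum_{|\beta|\le2}(s\del_y)^\beta B_\beta(s,s'),
\]
with $B_\beta\lesssim1$. We use the first bound for $s'\ge\ka t$, and the second formula for $s'<\ka t$. The profile becomes $F_*+\sum_{|\beta|\le2}\ka^{|\beta|}(\nabla-D)^\beta F_\beta$, where
\[
F_*=\iint_{s'\ge\ka t}P\,\frac{ds\,ds'}{ss'},\qquad F_\beta=\iint_{s'<\ka t}\frac{s'}s\Big(\frac s{\ka t}\Big)^{|\beta|}B_\beta\,\frac{ds\,ds'}{ss'} .
\]
Integrating first in $s'$, we find
\[
F_*,\,F_\beta\lesssim\int_1^t\max\Big\{1,\frac s{\ka t}\Big\}\frac{ds}s\le\log T+\frac1\ka\le\frac2\ka .
\]
The operator $t\del_t$ produces the term $-|\beta|F_\beta$ and boundary integrals along $s=t$ and $s'=\ka t$. Each of these is again $\lesssim1/\ka$. Finally, $\ka^{|\beta|}\om_j\le C$ for $j\le|\beta|\le2$.
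\end{proof}

The remaining case contains the leading plasma echo, and is the most delicate.

\begin{lemma}\label{secondheavy}
If $n_1\le n$, then $\sH^+_{n+n_1+O(1)}(\cV[\rho]\cV[\rho_1]\mu)\le C\ka^{-1}n_1^C|\rho_1|_{n_1}\|\rho\|_n$.
\end{lemma}

\begin{proof}
We normalize $|\rho_1|_{n_1}=\|\rho\|_n=1$ and write $\lesssim$ for $\le Cn_1^C$. We omit the indices of the norms: they are $n_1+O(1)$ for the sup norms, and $n''=n+n_1+O(1)\le Cn$ for the others. Set
\[
\theta:=\max\{\ka,1/n\},\qquad \tau:=\frac1{n\theta}=\min\Big\{1,\frac1{\ka n}\Big\}.
\]
Let $G=\cV[\rho_1]\mu$. For $\theta\le\vartheta\le1$ put
\[
H_\vartheta(t):=D_t\big[G(t)-G(\vartheta t)\big],\qquad K_\vartheta(t):=G(\vartheta t)-G(\theta t).
\]
Then $DG(t)=D[G(\theta t)]+H_\theta$ and $H_\theta=H_\vartheta+DK_\vartheta$. Recall that $G(t)=\int_1^t\nabla\Phi_1(s)\cdot\nabla\mu\,ds/s$, and that $D_t$ acts on $\nabla\Phi_1(s)$ as $(1-t/s)\nabla$. Hence
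\begin{equation}\label{HK}
|H_\vartheta|^*\lesssim1/\vartheta,\qquad H_1=0,\qquad |K_\vartheta|^*\lesssim1+\log(\vartheta/\theta).
\end{equation}

\emph{Step 1: the contribution of $G(\theta t)$.} By \eqref{div}, $G(\theta t)=\theta(\nabla-D_t)\cdot U(\theta t)$, with $|U(\theta\,\cdot)|^*+|\nabla U(\theta\,\cdot)|^*\lesssim1$. Thus
\[
\nabla\Phi\cdot D[G(\theta t)]=\theta\sum_iD_i\big(\del_i\Phi\;\nabla\cdot U(\theta t)\big)-\theta\sum_{i,j}D_iD_j\big(\del_i\Phi\;U_j(\theta t)\big).
\]
By \eqref{inglob}, \eqref{X1} and \eqref{cauchy}, the quantity $Y$ of Lemma \ref{cascade} satisfies $Y\lesssim\theta+\om_1\theta\min\{1,\ka n\}\lesssim1$. So this part contributes $\lesssim1/\ka$ to $\sH^+$.

\emph{Step 2: the contribution of $H_\theta$ to $\sH$.} Let $Z=\cI_0(\nabla\Phi\cdot H_\theta)$. Using the trivial expansion, \eqref{inglob} and \eqref{HK}, we get
\[
\sH(Z)\le\|Z\|_0\lesssim\frac1\theta\Big(1+\frac1{\ka n}\Big)\le\frac2\ka .
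\]

\emph{Step 3: the density $\cA Z$.} We measure time intervals by their logarithmic length $|I|=\int_Ids/s$. Let $(t_1,a)$ be admissible, and let $I_0=[t_0,t_1]$ have length $\tau$. We claim that
\begin{equation}\label{claim}
\|\mathbf 1_{I_0}\cA Z\|^{t_1,a}\lesssim\ka^{-1}\de(t_1,a)^{-n''}.
\end{equation}
This is enough. Indeed, $[t/e,t]$ is covered by such intervals with $t_1=e^{-l\tau}t$, $0\le l<1/\tau$. If $\tau=1$ there is only one of them. Otherwise, by \eqref{delta}, the $l$-th one gains the factor $e^{-\ka nl\tau}=e^{-l}$.

To prove \eqref{claim} we use a binary decomposition, as in the Christ--Kiselev lemma \cite{CK}. Bisect $I_0$ repeatedly. Generation $l\ge1$ consists of $2^{l-1}$ pairs $(I,I')$, where $I$ and $I'$ are the left and right halves of an interval of the previous generation. For almost every $t\in I_0$,
\[
Z(t)=Z(t_0)+\sum_{l\ge1}\sum_{(I,I')}\mathbf 1_{I'}(t)\,Z_I,\qquad Z_I:=\int_I\nabla\Phi\cdot H_\theta\,\frac{ds}s .
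\]
The term $Z(t_0)$ is controlled by Step 2 and Lemma \ref{out}.

For a pair of generation $l$, choose $\vartheta=\min\{1,2^l\theta\}$ and write $H_\theta=H_\vartheta+DK_\vartheta$. We have the identity
\[
D_s=\frac stD_t+\Big(1-\frac st\Big)\nabla .
\]
By \eqref{ward}, it follows that for $t\in I'$
\[
\cA Z_I(t)=\cA\Big[\int_I\nabla\Phi\cdot H_\vartheta\frac{ds}s+\nabla\cdot\int_I\Big(1-\frac st\Big)K_\vartheta\nabla\Phi\,\frac{ds}s\Big](t).
\]
If $t_*$ is the common endpoint of $I$ and $I'$, the variables $s$ and $t$ are separated by
\[
1-\frac st=\Big(1-\frac{t_*}t\Big)+\frac{t_*}t\Big(1-\frac s{t_*}\Big).
\]
Here $1-t_*/t\le|I|$, while $1-s/t_*$ has supremum and variation at most $|I|=2^{-l}\tau$ on $I$. We can therefore apply Lemma \ref{out}, then Cauchy's formula for the outer derivative, and then \eqref{inloc} and \eqref{HK}. This yields
\[
\de(t_1,a)^{n''}\|\mathbf 1_{I'}\cA Z_I\|^{t_1,a}\lesssim\frac{2^{-l}}\theta+n\,2^{-l}\tau\,(1+l)\lesssim\frac{(1+l)2^{-l}}\theta .
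\]
The intervals $I'$ of one generation are disjoint, so summing over them in $L^2$ costs only $2^{l/2}$. The sum over $l$ converges, and $1/\theta\le1/\ka$. This proves \eqref{claim}.
\end{proof}

\section{Convergence of the series}\label{convergence}

We collect the previous bounds in terms of the norm $[\rho]_n:=\|\rho\|_n+n^{-m}|\rho|_n$, which decreases with $n$.

\begin{lemma}\label{multi}
There are an integer $b\ge1$ and a constant $\sigma>0$, independent of $T$, with the following property. Let $F=\cV[\rho_p]\cdots\cV[\rho_1]g_0$. Assume either that $g_0=h_0$, $p\ge0$ and $p'=p$, or that $g_0=\mu$, $p\ge2$ and $p'=p-1$. Then, with $M=n_1+\dots+n_p+b(p+1)$,
\[
\big[(1-\cK)^{-1}\cA F\big]_M\le\frac{C^{p+1}\ka^{-p'}}{\max\{1,n_1,\dots,n_p\}^\sigma}\prod_{i=1}^pn_i^\sigma[\rho_i]_{n_i}.
\]
\end{lemma}

\begin{proof}
Let $\rho=(1-\cK)^{-1}\cA F$. By Lemma \ref{resolvent}, $\|\rho\|_n\le C\sH_n^+(F)$. Moreover $\rho=\cA(F+\cV[\rho]\mu)$, and $\cA$ sees only the term $\al=0$ of an expansion. So Lemmas \ref{out} and \ref{firstheavy} give
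\[
[\rho]_{n+O(1)}\le C\,\sH_n^+(F).
\]
It remains to estimate $\sH^+(F)$. For $p=0$ this is done by Lemma \ref{out}. Otherwise, let $q$ be such that $n_q$ is maximal.

If $g_0=h_0$, we start from $\sL^+_1(h_0)\le C$. We apply \eqref{LL} to the first $q-1$ interactions, \eqref{LH} to the $q$-th, and \eqref{HH} to the remaining ones.

If $g_0=\mu$, we distinguish three cases.
\begin{itemize}
\item If $q=1$, we use Lemma \ref{firstheavy}, followed by $p-1\ge1$ applications of \eqref{HH}.
\item If $q=2$, we use Lemma \ref{secondheavy}, followed by $p-2$ applications of \eqref{HH}.
\item If $q\ge3$, we use Lemma \ref{bothlight} for the first two interactions, and then continue as for $h_0$.
\end{itemize}

In every case we collect exactly $p'$ factors $1/\ka$, and the $i$-th interaction raises the index by $n_i+O(1)$. No power of $n_q$ appears. Each light interaction contributes at most $Cn_i^C[\rho_i]_{n_i}$. The bound \eqref{LH} is used at most once, with $n'\le Cp\prod_{i<q}n_i$. The assertion follows.
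\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Set $n(N):=3b(2N-1)$. For every term of \eqref{gN} which occurs in \eqref{rhoN}, one checks that
\[
\sum_in(N_i)+b(p+1)\le n(N),\qquad p'+\sum_i(N_i-1)=N-1,\qquad N\le(p+1)\max\{1,N_1,\dots,N_p\}.
\]
Hence, by Lemma \ref{multi}, the numbers $z_N:=N^\sigma\ka^{N-1}[\rho^{(N)}]_{n(N)}$ satisfy
\[
z_N\le\sum_{p\ge2}C^p\sum_{N_1+\dots+N_p=N}z_{N_1}\cdots z_{N_p}+\sum_{p\ge0}C^{p+1}\sum_{N_1+\dots+N_p=N-1}z_{N_1}\cdots z_{N_p}.
\]
So they are dominated by the Taylor coefficients of the solution $z(\e)$, with $z(0)=0$, of
\[
z=\frac{(Cz)^2+C\e}{1-Cz}.
\]
This solution is analytic near the origin, by the implicit function theorem. Therefore
\begin{equation}\label{final}
|\rho^{(N)}|_{n(N)}\le C^N\ka^{1-N}.
\end{equation}
Since $\de(t,a)\ge\la/4$ for $|a|\le\la/4$, and $n(N)\le6bN$, the proposition follows.
\end{proof}

\section{Late times on the torus}\label{late}

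For $t\ge L$ the frequencies $kt/L$ are well separated, and pointwise bounds in Fourier space are enough. In this section we take $T=L$ and $J=\log L$.

\begin{proof}[Proof of Proposition \ref{P2}]
We first bound $g^{(N)}$ at time $L$. The sum \eqref{gN} has at most $2^N$ terms. We estimate $\cV^{(N)}\mu$ by \eqref{div}, and all the other terms by \eqref{LL} and Lemma \ref{bothlight}. In view of \eqref{final}, we obtain
\begin{equation}\label{atL}
g^{(N)}(L)=\sum_{|\al|\le CN}D^\al F_\al,\qquad \sum_\al|\al|!\sup_{|a|\le\la/4}|F_\al|^{L,a}\le C^NJ^{N-1}.
\end{equation}

From now on we measure times and lengths in units of $L$. This only replaces $\hat W(k)$ with $W_k:=\hat W(k/L)$, and leaves \eqref{Rexp} unchanged. Let $F_N(t,k,\eta)$, with $k\in\Z^d$ and $\eta\in\R^d$, be the Fourier transform of $g^{(N)}$, defined with the normalized measure in $y$. Set $\zeta=\eta-kt$. The Fourier coefficients of the density are $\rho_N(t,k)=F_N(t,k,kt)$, and
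\begin{equation}\label{fourier}
\del_tF_N=-W_k\,\rho_N(t,k)\,(k\cdot\zeta)\,\hat\mu(\zeta)-\sum_{N_1+N_2=N}\sum_{\ell\ne0}W_\ell\,\rho_{N_1}(t,\ell)\,(\ell\cdot\zeta)\,F_{N_2}(t,k',\eta'),
\end{equation}
where $k'=k-\ell$ and $\eta'=\eta-\ell t$. Note that $\eta'-k't=\zeta$.

We introduce the weights
\[
\Omega_N(t,k,\eta):=r_N(t)|\eta|-\g\Big(2-\frac1N\Big)\frac{|\zeta|}{\sqrt t},\qquad r_N(t):=\g\Big(1+\frac1N+\frac4{\sqrt t}\Big)\le\frac\la4,
\]
and set $M_N:=\sup_{t\ge1,k,\eta}e^{\Omega_N}|F_N|$. By \eqref{atL} and the inequality $|\zeta|^j\le j!\,\g^{-j}e^{\g|\zeta|}$, at $t=1$ we have $e^{\Omega_N}|F_N|\le C^NJ^{N-1}$. From $t\del_t|\zeta|\ge|\zeta|-|\eta|$ we get
\begin{equation}\label{monotone}
\del_t\Omega_N\le-\tfrac12\g\,t^{-3/2}|\zeta| .
\end{equation}

Integrate a quadratic term of \eqref{fourier} over $s\in[1,t]$, and multiply by $e^{\Omega_N(t)}$. Since $|\eta|\le|\ell|s+|\eta'|$, the result is at most $CM_{N_1}M_{N_2}$ times
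\begin{equation}\label{quad}
\sum_{\ell\ne0}\int_1^t|\ell|\,|\zeta|\,e^{\Omega_N(t)-\Omega_N(s)}\exp\Big[-\g\Big(\frac1{N_1}-\frac1N\Big)|\ell|s-\g\Big(\frac1{N_2}-\frac1N\Big)\Lambda\Big]ds,
\end{equation}
where $\Lambda:=|\eta'|+|\zeta|/\sqrt s$, and $\zeta,\eta'$ are evaluated at time $s$.

If $N_1\le N_2$, we use $\sum_\ell|\ell|e^{-\g|\ell|s/2N_1}\le CN_1^{d+2}s^{-3/2}$. By \eqref{monotone}, the quantity \eqref{quad} is then at most $CN_1^{d+2}$.

If $N_2<N_1$, we use $|k'|s\le|\eta'|+|\zeta|$, which gives $|k'|\sqrt s\le\Lambda$. Hence $|\zeta|\le\Lambda^2$ if $k'\ne0$, while $|\zeta|=|\eta'|\le\Lambda$ if $k'=0$. In both cases
\[
|\zeta|e^{-\g\Lambda/2N_2}\le CN_2^{d+5}\jap{k'}^{-d-1}\jap{\eta-\ell s}^{-2}.
\]
Since $\int|\ell|\jap{\eta-\ell s}^{-2}ds\le\pi$, the quantity \eqref{quad} is at most $CN_2^{d+5}$.

Thus the initial datum and the quadratic terms contribute to $F_N$ at most $B_Ne^{-\Omega_N}$, where
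\[
B_N:=C^NJ^{N-1}+C\sum_{N_1+N_2=N}\min\{N_1,N_2\}^{d+5}M_{N_1}M_{N_2}.
\]
Setting $\eta=kt$ gives the linear Volterra equation for $\rho_N$. Since $r_N$ is decreasing and at most $\la/4$, the bound \eqref{Rexp} yields $|\rho_N(t,k)|\le CB_Ne^{-r_N(t)|k|t}$. Next, for $s\le t$ we have $\Omega_N(t)\le\Omega_N(s)\le r_N(s)|k|s+\la|\zeta(s)|/4$. So the linear term of \eqref{fourier} contributes to $e^{\Omega_N}|F_N|$ at most
\[
CB_N\int|k|\,|\zeta|\,|\hat\mu(\zeta)|\,e^{\la|\zeta|/4}\,ds\le CB_N .
\]

We conclude that $M_N\le CB_N$. Since $N\min\{N_1,N_2\}\le2N_1N_2$, the numbers $u_N:=N^{d+5}J^{1-N}M_N$ satisfy
\[
u_N\le C^N+C\sum_{N_1+N_2=N}u_{N_1}u_{N_2}.
\]
By the method of majorants, as in Section \ref{convergence}, they grow at most exponentially. As $r_N\ge\g$, the proof is complete.
\end{proof}

\section{Logarithmic growth}\label{growth}

At first order, the total impulse received by a particle involves the Hilbert transform of the datum. We choose a bounded datum whose Hilbert transform is of size $\log L$ at the origin.

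\begin{proof}[Proof of Proposition \ref{P3}]
Let
\[
h_L(x,v):=c_0\,\mu(v)\sum_{1\le j\le L}\frac1j\sin\frac{jx_1}L .
\]
The sum is uniformly bounded for real $x_1$, and its derivative is bounded by $e^{\la_0}$ for $|\Im x_1|<\la_0$. So $\|h_L\|_{\rm an}\le1$ for some $c_0>0$ independent of $L$.

For the datum $e^{ikx_1}\mu(v)$, with $k>0$, the first order density is $e^{ikx_1}Q_k(k(t-1))$, where
\[
Q_k(\xi)=\hat\mu(\xi e_1)-\hat W(ke_1)\int_0^\xi(\xi-\xi')\,\hat\mu\big((\xi-\xi')e_1\big)\,Q_k(\xi')\,d\xi' .
\]
By \eqref{Rexp}, $|Q_k(\xi)|\le Ce^{-\la\xi/2}$. Since $\hat W$ is continuous, $Q_k$ converges pointwise, as $k\to0$, to the solution $Q_0$ of the same equation with $k=0$. The field $E^{(1)}$ generated by $h_L$ is parallel to $e_1$, and
\[
\int_1^LE_1^{(1)}(t,(t-1)v)\,dt=-c_0\sum_{1\le j\le L}\frac1j\Re\Big[\hat W\Big(\frac{je_1}L\Big)\int_0^{j(1-1/L)}Q_{j/L}(\xi)\,e^{i\xi v_1}\,d\xi\Big].
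\]
The real parts on the right are uniformly bounded. As $j\to\infty$ with $j/L\to0$, they tend to $\hat W(0)\,q(v_1)$, where
\[
q(v_1):=\Re\int_0^\infty Q_0(\xi)\,e^{i\xi v_1}\,d\xi .
\]
Hence the integral equals $-c_0\hat W(0)\,q(v_1)\log L+o(\log L)$.

Extend $Q_0$ to the real line by $Q_0(-\xi)=\overline{Q_0(\xi)}$, so that $2q(v_1)=\int_\R Q_0(\xi)e^{i\xi v_1}d\xi$. The function $Q_0$ is continuous, decays exponentially, and equals $1$ at the origin. Thus $q$ is real analytic and not identically zero. Since $\del_1\mu\ne0$ on a non-empty open set, there is $v^*$ with $q(v_1^*)\,\del_1\mu(v^*)\ne0$. The proposition follows with $b_*=-c_0\hat W(0)\,q(v_1^*)$.
\end{proof}

\end{document}
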